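\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periodic motions of rotating $N$-vortex clusters along level lines of the Robin function}
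\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $\ka_j\dot z_j=J\nabla_{z_j}H_\Om(z_1,\dots,z_N)$ of $N$ point vortices in a planar domain. Bartsch and Sacchet found infinitely many solutions with prescribed minimal period in which a tight pair of vortices travels along a star-shaped level line of the Robin function. We remove the star-shapedness, weaken their monotonicity condition to a sharp one, and replace the pair by any nonresonant relative equilibrium of $N\ge2$ vortices. We also treat their conjecture that a relative equilibrium $Z$ in the plane and a periodic one-vortex motion $C$ always give rise to solutions $C(t)+rZ(t/r^2)+o(r)$. We prove it for every non-constant $C$ under a spectral condition on $Z$, and for all regular polygons. Without a condition on $Z$ the conjecture is false: we give a counterexample with five vortices in the unit disc.
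\end{abstract}

{\bf MSC 2020:} Primary: 37J46; Secondary: 34C25, 37J40, 76B47

{\bf Key words:} point vortices; periodic solutions; relative equilibria; normal forms

\section{Introduction}

The positions $z_1,\dots,z_N$ of point vortices with strengths $\ka_1,\dots,\ka_N\ne0$ in a domain $\Om\subset\R^2$ obey the equations
\begin{equation}\label{eq:main}
\ka_j\dot z_j=J\nabla_{z_j}H_\Om(z_1,\dots,z_N),\qquad j=1,\dots,N,
\end{equation}
where $J$ is the rotation by $-\pi/2$ and
\[
H_\Om(z)=-\frac1\pi\sum_{j<k}\ka_j\ka_k\log|z_j-z_k|-F(z),\qquad F(z)=\sum_{j,k=1}^N\ka_j\ka_kg(z_j,z_k).
\]
For an ideal fluid, $g$ is the regular part of a hydrodynamic Green's function, so it is symmetric and harmonic in each variable; see \cite{Newton} for background. Its restriction $h(z)=g(z,z)$ to the diagonal is the Robin function.

Two kinds of motion are elementary. A single vortex of strength $\ka$ solves
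\begin{equation}\label{eq:one}
\dot C=-\ka J\nabla h(C)
\end{equation}
and stays on a level line of $h$. In the whole plane, where $g=0$, there are many rigidly rotating solutions $Z(t)$, the relative equilibria. A small copy of $Z$ looks from a distance like one vortex of strength $\ka=\sum\ka_j$. This suggests looking for solutions of \eqref{eq:main} of the form
\begin{equation}\label{eq:conj}
z_j(t)=C(t)+rZ_j(t/r^2)+o(r),\qquad r\to0.
\end{equation}

If $C$ is a topologically stable critical point of $h$ and $Z$ is nondegenerate, or a regular polygon, such solutions were found by Bartsch, Dai and Gebhard \cite{BD,B,BG}. Gebhard \cite{G} placed several clusters at a stationary configuration, and Gebhard and Ortega \cite{GO} studied stability. In all these papers the period is of order $r^2$.

Moving clusters were first considered by Bartsch and Sacchet \cite{BS}, for $N=2$. They assumed that the level lines of $h$ near $C$ are strictly star-shaped and that their periods are strictly monotone. Using the Poincar\'e--Birkhoff theorem of Fonda and Ure\~na \cite{FU}, they obtained infinitely many solutions with the same minimal period as $C$. They asked whether star-shapedness is needed, and they conjectured that solutions \eqref{eq:conj} exist for any $N$, any relative equilibrium and periodic $C$; see \cite[Remark 2.3 e), f)]{BS}. Recently F\'ejoz and Wang \cite{FW} analyzed the tight pair by a normal form, in the hydrodynamic case and at fixed energy. Under an isoenergetic twist condition, and with no star-shapedness, they obtained invariant tori, periodic orbits and Mather sets. We know of no earlier result on \eqref{eq:conj} with $N\ge3$ and non-constant $C$.

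The new difficulty for $N\ge3$ is that the cluster can change its shape. During one period it makes about $r^{-2}$ turns, and its internal modes may grow exponentially or resonate over this time. Here we extend the theorem of \cite{BS} to all $N$ and to level lines of any shape, under the weakest possible twist condition. For nondegenerate clusters of one sign, among others, we obtain \eqref{eq:conj} with no twist condition at all. We also show that the conjecture fails for a degenerate cluster.

The existence proofs follow the scheme of Birkhoff and Lewis \cite{BL}: a normal form is followed by a reduction to a finite-dimensional variational problem. The idea of selecting long periods that avoid resonance with the normal modes occurs in \cite{BBV}. The use of permutations to handle symmetric clusters comes from \cite{BD,B,G}.

Section~\ref{sec:res} contains the statements. The existence theorems are proved in Section~\ref{sec:main}, up to a boundary value problem which is solved in Section~\ref{sec:bvp}. Section~\ref{sec:counter} deals with the counterexample, and Section~\ref{sec:rest} with the examples and the sharpness of the twist condition.

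\section{Statement of results}\label{sec:res}

We identify $\R^2$ with $\CC$, so that $J=-i$. Throughout, $N\ge2$, $\ka=\sum\ka_j\ne0$, and $g$ is a symmetric function of class $C^2$ at least. We fix a non-constant periodic solution $C(t)$ of \eqref{eq:one} on the level $h=c$. Its trajectory $\cC_c$ belongs to a family of closed trajectories $\cC_d\subset h^{-1}(d)$, $d$ near $c$. Their minimal periods $T(d)$ form a $C^1$ function, and we put $T=T(c)$.

\begin{ass}\label{ass}
The function $T(d)-T$ takes both signs in every neighbourhood of $c$.
\end{ass}

We also fix a relative equilibrium $Z(t)=e^{i\om t}a$, $\om\ne0$, of \eqref{eq:main} with $g=0$. Thus
\begin{equation}\label{eq:re}
\om\bar a_j=\frac1\pi\sum_{k\ne j}\frac{\ka_k}{a_j-a_k},\qquad j=1,\dots,N.
\end{equation}
Changing the signs of all $\ka_j$ reverses time, so we may take $\om>0$. Put
\[
(v,w)=\sum_j\ka_jv_j\bar w_j,\qquad L=\sum_{j<k}\ka_j\ka_k,\qquad \mathbf 1=(1,\dots,1).
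\]
Equation \eqref{eq:re} gives $(a,\mathbf 1)=0$ and $\pi\om(a,a)=L$. We assume $L\ne0$, which is automatic if $N=2$ or if all $\ka_j$ have one sign. Then
\[
\CC^N=\CC\mathbf 1\oplus\CC a\oplus Y,\qquad Y=\{v:(v,\mathbf 1)=(v,a)=0\}.
\]
In the rotating frame the linearization at $Z$ is $\dot v=-i(\om+S)v$, where
\[
(Sv)_j=\frac1\pi\sum_{k\ne j}\ka_k\frac{\bar v_j-\bar v_k}{(\bar a_j-\bar a_k)^2}.
\]
Since $(Sv,w)=(Sw,v)$, $S\mathbf 1=0$ and $Sa=\om a$, the space $Y$ is invariant. The internal modes of the cluster are described by the real linear operator
\begin{equation}\label{eq:A}
A=-i(\om+S)|_Y,\qquad\text{which satisfies}\qquad A^2=S^2-\om^2 .
\end{equation}

A \emph{symmetry} of $Z$ is a pair $(\sigma,\alpha)$, where $\sigma$ is a permutation of the coordinates that preserves the strengths, $0<\alpha\le2\pi$, and $\sigma a=e^{i\alpha}a$. The trivial symmetry is $(\mathrm{id},2\pi)$. We set
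\[
\Sigma=e^{-i\alpha}\sigma|_Y,\qquad P=\Sigma^{-1}e^{\alpha A/\om}.
\]
The map $\Sigma$ has finite order, commutes with $A$, and preserves $(\cdot,\cdot)$ and the Euclidean norm.

\begin{defn}
We call $Z$
\begin{itemize}
\item \emph{admissible} if the eigenvalues of $A$ on $i\R$ are semisimple and, for some symmetry, $1$ is not an eigenvalue of $P$;
\item \emph{nonresonant} if it is admissible with the trivial symmetry and no two eigenvalues of $A$ on $i\R$ differ by $2i\om$;
\item \emph{hyperbolic} if $A$ has no eigenvalue on $i\R$.
\end{itemize}
\end{defn}

Each of these properties implies the preceding one. A vortex pair is hyperbolic, because $Y=\{0\}$. The action of a $T$-periodic solution is
\[
\cA(z)=\int_0^T\Big(\frac12\sum_j\ka_j\langle\dot z_j,Jz_j\rangle-H_\Om(z)\Big)dt .
\]

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold. Suppose that $Z$ is nonresonant and $g\in C^\infty$, or that $Z$ is hyperbolic and $g\in C^2$. Then for every $n$ in an infinite set $\cN\subset\N$ with bounded gaps, system \eqref{eq:main} has a solution
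\[
z^{(n)}_j(t)=C^{(n)}(t)+r_ne^{i\theta^{(n)}(t)}u^{(n)}_j(t),\qquad r_n=\Big(\frac{\om T}{2\pi n}\Big)^{1/2},
\]
with minimal period $T$. As $n\to\infty$ the following holds, uniformly in $t$.
\begin{itemize}
\item[a)] The center of vorticity $C^{(n)}(t)$ converges to $C(t)$.
\item[b)] The shape $u^{(n)}(t)$ converges to $a$.
\item[c)] $\theta^{(n)}(t+T)=\theta^{(n)}(t)+2\pi n$ and $r_n^2\dot\theta^{(n)}(t)\to\om$.
\item[d)] $\cA(z^{(n)})=\frac{LT}\pi\log r_n+O(1)$.
\end{itemize}
If $Z$ is hyperbolic, then $\cN$ contains all large integers.
\end{thm}

If the period is not prescribed, Assumption~\ref{ass} can be dropped. In the hydrodynamic case we also control the phase of the rotation.

\begin{thm}\label{thm:conj}
Let $g$ be harmonic in each variable, let $Z$ be admissible, and let $C$ be any non-constant periodic solution of \eqref{eq:one}. For every small $r>0$ there are a periodic solution $z$ of \eqref{eq:main} and numbers $\gamma_1,\gamma_2=1+O(r^2)$ such that
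\[
\sup_{t\in\R}\big|z_j(t)-C(\gamma_1t)-rZ_j(\gamma_2t/r^2)\big|=O(r^2),\qquad j=1,\dots,N.
\]
If $T'(c)\ne0$, one can take $\gamma_2=1$ for all $r$, and $\gamma_1=\gamma_2=1$ along a sequence $r\to0$.
\end{thm}

With $r/\sqrt{\gamma_2}$ in place of $r$, these solutions satisfy \eqref{eq:conj} on bounded time intervals. When $\gamma_1=1$ they satisfy it uniformly on $\R$. Even the first of these statements fails for general $Z$.

\begin{thm}\label{thm:counter}
Let $\Om$ be the unit disc, with $g(x,y)=-\frac1{2\pi}\log|1-x\bar y|$, and let
\[
(\ka_1,\dots,\ka_5)=(2,2,2,2,-1),\qquad a=(\sqrt2,-\sqrt2,i,-i,0).
\]
Then \eqref{eq:re} holds with $\om=4/(3\pi)$, and $\ka=7$, $L=16$. There is $\varrho>0$ such that no sequence of solutions of \eqref{eq:main}, periodic or not, satisfies
\[
z^{(n)}_j(t)=C^{(n)}(t)+r_ne^{i\theta^{(n)}(t)}a_j+o(r_n)\quad\text{uniformly for }t\in[0,1]
\]
with $0<r_n\to0$, $|C^{(n)}(t)|\le\varrho$ and real functions $\theta^{(n)}$. In particular, \eqref{eq:conj} fails along every circular orbit $C$ of radius at most $\varrho$.
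\end{thm}

The next result shows that, for general $g$, Assumption~\ref{ass} cannot be replaced by a weaker condition on $h$.

\begin{prop}\label{prop:sharp}
Let $h\in C^3(\Om)$ violate Assumption~\ref{ass}. Then there is a symmetric function $g$, as smooth as $h$ and with $g(z,z)=h(z)$, for which \eqref{eq:main} has no sequence of $T$-periodic solutions with properties a) and b) of Theorem~\ref{thm:main}.
\end{prop}

\begin{rem}
a) For $N=2$, Theorem~\ref{thm:main} contains \cite[Theorem 2.2]{BS}, with the same regularity of $g$, and shows that star-shapedness is not needed. For a pair, $\om|a_1-a_2|^2=(\ka_1+\ka_2)/\pi$. This constant should replace $\ka_1\ka_2/\pi$ in part c) of the arXiv version of that theorem.

b) We do not classify the relative equilibria for which the conjecture holds. In particular, we do not know whether it can fail for a degenerate cluster of one sign.
\end{rem}

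We turn to examples. As in \cite{B,BG,GO}, $Z$ is called \emph{nondegenerate} if the $2\pi/\om$-periodic solutions of the linearized planar system form a space of dimension three. The spectral information behind the following lemma is known; see Roberts \cite{R2} and, for polygons, Havelock \cite{H}.

\begin{lem}\label{lem:ex}
a) If all $\ka_j$ have one sign, then $Z$ is nonresonant if and only if it is nondegenerate.

b) If all $\ka_j$ have one sign, then there is a collinear relative equilibrium for each ordering of the vortices, and every collinear relative equilibrium is hyperbolic.

c) The equilateral triangle is hyperbolic if $L<0$. It is nonresonant if $L>0$ and the strengths are not all equal.

d) The regular polygon of $N\ge3$ identical vortices is admissible if $N\ne7$.
\end{lem}

For strengths of one sign, Theorem~\ref{thm:main} thus needs only the nondegeneracy used for clusters at rest. The heptagon is not admissible, but a small modification of the proof covers it.

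\begin{cor}\label{cor:poly}
The conclusion of Theorem~\ref{thm:conj} holds for every regular polygon of identical vortices, and for every relative equilibrium of three vortices of one sign.
\end{cor}

\begin{cor}\label{cor:bounded}
Let $\Om$ be bounded, let $g$ be harmonic in each variable, and let $h(z)\to\infty$ as $z\to\pa\Om$. Then Assumption~\ref{ass} holds for all but countably many non-constant periodic trajectories of \eqref{eq:one}. Along these, Theorem~\ref{thm:main} applies to every nonresonant $Z$.
\end{cor}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conj}}\label{sec:main}

Put $G=-H_\Om$. On $\CC^N$ and on $Y$ we take gradients with respect to $\re(\cdot,\cdot)$, so that \eqref{eq:main} reads $\dot z=i\nabla G(z)$. Let $\eps=r^2$ and $m=(a,a)/2\ne0$. We write
\begin{equation}\label{eq:coord}
z=C\mathbf 1+w,\qquad w=re^{i\theta}\Big(\sqrt{I-\tfrac{(x,x)}{2m}}\;a+x\Big),
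\end{equation}
with $I$ near $1$ and $x\in Y$ near $0$. Here $C$ denotes the center of vorticity, and $(w,w)=2\eps mI$.

Near $\cC_c$ we use action-angle variables $(\ph,p)$. On $\cC_d$ we set $p=\frac{\ka^2}{2\pi}\int_c^dT(s)\,ds$ and $\nu(p)=2\pi/T(d)$. We let $\ph/\nu(p)$ be the time along \eqref{eq:one}, measured from a transversal through $C(0)$. These coordinates are $C^1$, and $C^\infty$ if $g$ is. The form $dp\wedge d\ph$ is $\ka$ times the area form, and $\ka^2(h-c)=h_1(p)$ with $h_1(0)=0$, $h_1'=\nu$. Moreover
\[
\tfrac12\im(dw,w)=\eps mI\,d\theta+\tfrac\eps2\im(dx,x).
\]
Hence the Hamiltonian vector field $X_f$ of a function $f$ is given by
\begin{equation}\label{eq:ham}
\dot\ph=\pa_pf,\quad\dot p=-\pa_\ph f,\quad\eps m\dot\theta=\pa_If,\quad\eps m\dot I=-\pa_\theta f,\quad\eps\dot x=i\nabla_xf .
\end{equation}
By a \emph{second harmonic} we mean a function whose Fourier series in $\theta$ contains only $e^{\pm2i\theta}$.

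\begin{lem}\label{lem:exp}
Up to an additive constant,
\[
G=h_1(p)+G_0(I,x)+R,\qquad G_0=m\om\log I+k(x/\sqrt I),
\]
where $k$ is smooth, $k(0)=0$ and $i\nabla k(y)=Ay+O(|y|^2)$. The function $R=F(z)-\ka^2h(C)$ and its first derivatives in $\theta,I,x$ are $O(\eps)$, and its first derivatives in $\ph,p$ are $O(r)$. If $g\in C^\infty$, then $R/\eps$ is smooth in all variables and in $r$ near $0$. At $r=0$ it is the sum of $\ka m\Delta_1g(C,C)I$ and a second harmonic.
\end{lem}

\begin{proof}
Let $G_*(w)=\frac1\pi\sum_{j<k}\ka_j\ka_k\log|w_j-w_k|$. Then $G_*(sw)=G_*(w)+2m\om\log|s|$ for $s\in\CC\setminus\{0\}$. This gives the formula for $G$, with
\[
k(y)=G_*\Big(\sqrt{1-\tfrac{(y,y)}{2m}}\,a+y\Big)-G_*(a).
\]
Since $\nabla G_*(a)=\om a$ and $D\nabla G_*(a)=-S$, we get $k(y)=-\frac12\re((\om+S)y,y)+O(|y|^3)$.

As a function of $(C,w)$, $R$ is $C^2$. It vanishes together with its gradient at $w=0$, because $\sum\ka_jw_j=0$. This yields the estimates. For the same reason the quadratic Taylor term of $R$ in $w$ is
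\[
\ka\sum_j\ka_jD_1^2g(C,C)[w_j,w_j]=\frac\ka2\Delta_1g(C,C)\,(w,w)+\re\Big(c_2(C)\sum_j\ka_jw_j^2\Big)
\]
with a complex coefficient $c_2(C)$. The last assertion follows.
\end{proof}

Until further notice, $g\in C^\infty$ and $Z$ is admissible with the symmetry $(\sigma,\alpha)$. For nonresonant $Z$ we use the trivial symmetry. The functions $G_0$ and $R$ are invariant under
\begin{equation}\label{eq:sym}
(\theta,x)\mapsto(\theta+\alpha,\Sigma x)\qquad\text{and}\qquad(\theta,r)\mapsto(\theta+\pi,-r).
\end{equation}
The first map is $\sigma$, and the second leaves $z$ unchanged.

\begin{lem}\label{lem:nf}
Near the torus $\{p=0,\,I=1,\,x=0\}$ there are canonical maps $\Psi_r$, isotopic to the identity, smooth in $r$ near $0$ and commuting with \eqref{eq:sym}, such that
\[
\tilde G:=(h_1+G_0+R)\circ\Psi_r=h_1(p)+G_0(I,x)+\eps E_1(p,I,r)+\eps Q+r^{10}\tilde R .
\]
The functions $E_1,Q,\tilde R$ are smooth, also in $r$, and invariant under \eqref{eq:sym}. Moreover $Q=O(|x|^2)$, and $Q|_{r=0}$ is a second harmonic. The map $\Psi_r$ changes $\ph,p,I,x$ by $O(\eps)$. If $g$ is harmonic in each variable, it changes $\theta$ by $O(\eps)$ as well.
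\end{lem}

\begin{proof}
Suppose that the Hamiltonian has the stated form, but with an invariant remainder $r^jR_j$, $j\ge2$. For $j=2$ this holds with $E_1=Q=0$. Write
\[
R_j|_{r=0}=b_0+b_1x+O(|x|^2),
\]
where $b_0$ and the real linear form $b_1$ depend on $(\ph,p,\theta,I)$. Denote the mean over $\theta$ by $\langle\cdot\rangle$. We pass from $j$ to $j+1$ in two steps.

{\sc Step} 1. Let $\chi=\chi_0+\chi_1x$. By \eqref{eq:ham}, the time-one map of $r^{j+2}\chi$ changes $\theta,I,x$ by $O(r^j)$ and $\ph,p$ by $O(r^{j+2})$. Composition with this map adds to the Hamiltonian
\[
-r^j\Big(I^{-1}\big(\om\pa_\theta\chi+\chi_1Ax\big)+O(|x|^2)\Big)+O(r^{j+1}).
\]
We therefore solve
\[
\om\pa_\theta\chi_0=I(b_0-\langle b_0\rangle),\quad\langle\chi_0\rangle=0,\qquad
\om\pa_\theta\chi_1+\chi_1A=Ib_1,\quad\chi_1(\theta+\alpha)\Sigma=\chi_1(\theta).
\]
A solution $\chi_1(0)e^{-\theta A/\om}$ of the homogeneous equation satisfies the last condition only if $\chi_1(0)P=\chi_1(0)$, that is, only if it vanishes. So there is a unique solution $\chi$, and it is smooth. By uniqueness it is $2\pi$-periodic in $\theta$, the function $r^{j+2}\chi$ is invariant under \eqref{eq:sym}, and $\chi$ is a second harmonic if $j=2$. The terms $r^jO(|x|^2)$ are added to $\eps Q$; for $j=2$ they are second harmonics. The remainder is now $r^j\langle b_0\rangle+O(r^{j+1})$.

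{\sc Step} 2. Let $b(p,I)$ be the mean of $\langle b_0\rangle$ over $\ph$, and let $\hat\chi(\ph,p,I)$ be the solution with mean zero of $\nu(p)\pa_\ph\hat\chi=\langle b_0\rangle-b$. By \eqref{eq:sym}, $\langle b_0\rangle=0$ for odd $j$, so $r^j\hat\chi$ is invariant. Its time-one map is smooth in $r$ and fixes $I$ and $x$. It changes $\ph,p$ by $O(r^j)$, and it shifts $\theta$ by an amount $O(r^{j-2})$ that does not depend on $\theta$. Thus it preserves $G_0$ and the stated properties of $Q$. It adds $-r^j\nu\pa_\ph\hat\chi+O(r^{2j})$ to $h_1$ and $O(r^{j+2})$ to $\eps E_1$. After adding $r^jb$ to $\eps E_1$, we are left with a remainder $O(r^{j+1})$.

If $g$ is harmonic, Step 2 is trivial for $j=2$ by Lemma~\ref{lem:exp}. It is always trivial for $j=3$. This gives the last assertion.
\end{proof}

To create twist where $h$ has none, we use a device going back to Poincar\'e. For a small constant $\la$ let
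\[
K=\tilde G+\tfrac\la2\tilde G^2 .
\]
This Hamiltonian has the same orbits as $\tilde G$, since $X_K=(1+\la\tilde G)X_{\tilde G}$. Put
\[
E=h_1(p)+m\om\log I+\eps E_1,\qquad E_\la=E+\tfrac\la2E^2,
\]
so that $K=E_\la+O(|x|^2)+O(r^{10})$. At $(p,I,r)=(0,1,0)$ we have $\pa_IE_\la=m\om$ and $\pa_I^2E_\la=-m\om(1-\la m\om)\ne0$. Hence the equations
\begin{equation}\label{eq:Istar}
\pa_IE_\la(p,I_*,r)=m\om,\qquad\nu_\la=\pa_pE_\la(p,I_*,r)
\end{equation}
define smooth functions $I_*(p,r)$ and $\nu_\la(p,r)$, even in $r$, with $I_*(0,0)=1$. At $r=0$ they satisfy $I_*=1+\la E$ and $\nu_\la=I_*\nu$. Therefore
\begin{equation}\label{eq:twist}
\nu_\la(0,0)=\frac{2\pi}T,\qquad\pa_p\nu_\la(0,0)=\nu'(0)+\frac{\la\nu(0)^2}{1-\la m\om}.
\end{equation}
The following proposition is proved in Section~\ref{sec:bvp}.

\begin{prop}\label{prop:bvp}
There are an integer $\ell\ge1$, an infinite set $\cN\subset\N$ with bounded gaps, and $\de>0$ with the following property. Let
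\begin{equation}\label{eq:range}
n\in\cN,\qquad0<r\le\de,\qquad\tau:=n\alpha\eps/\om\in[\ell T-\de,\ell T+\de].
\end{equation}
Then $X_K$ has a family of solutions on $[0,\tau]$, depending smoothly on $(\vartheta,q)\in(\R/2\pi\Z)\times[-\de,\de]$, which satisfy
\begin{equation}\label{eq:bc}
\ph(0)=0,\quad p(\tau)=q,\quad\theta(0)=\vartheta,\quad\theta(\tau)=\theta(0)+n\alpha,\quad x(\tau)=\Sigma^nx(0)
\end{equation}
and stay within distance $r^5$ of
\begin{equation}\label{eq:ref}
(\ph,p,\theta,I,x)=\big(\nu_\la(q,r)t,\ q,\ \vartheta+\om t/\eps,\ I_*(q,r),\ 0\big).
\end{equation}
If $Z$ is nonresonant, one can take $\ell=1$.
\end{prop}

\begin{lem}\label{lem:close}
Let $-\de\le q_1<q_2\le\de$. Suppose that $\ph(\tau)-2\pi\ell$ is positive on one of the circles $q=q_1$, $q=q_2$ and negative on the other. Then for some $\vartheta$ and some $q\in(q_1,q_2)$ the above solution satisfies $\ph(\tau)=2\pi\ell$, $I(\tau)=I(0)$ and $p(\tau)=p(0)$. Consequently it is periodic.
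\end{lem}

\begin{proof}
Along the family define
\[
\Phi(\vartheta,q)=\int_0^\tau\Big(p\dot\ph+\eps mI\dot\theta+\tfrac\eps2\im(\dot x,x)-K\Big)dt-q\big(\ph(\tau)-2\pi\ell\big).
\]
Only boundary terms contribute to $d\Phi$. Those containing $x$ cancel, because $\Sigma$ preserves $(\cdot,\cdot)$. By \eqref{eq:bc},
\[
d\Phi=\eps m\big(I(\tau)-I(0)\big)d\vartheta-\big(\ph(\tau)-2\pi\ell\big)dq .
\]
On the boundary of the annulus $q_1\le q\le q_2$, the gradient of $\Phi$ points either everywhere inward or everywhere outward. So $\Phi$ has an interior extremum, where $I(\tau)=I(0)$ and $\ph(\tau)=2\pi\ell$. Since $K$ is conserved and $\sigma$-invariant, and $\pa_pK>0$ near the torus, we get $p(\tau)=p(0)$. The final point is thus the image of the initial point under $\sigma^n$, and $\sigma$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
The function $g$ is harmonic on $\Om\times\Om$, hence smooth. Take $\la=0$ if $T'(c)\ne0$, and a small $\la\ne0$ otherwise. In both cases $\pa_p\nu_\la(0,0)\ne0$ by \eqref{eq:twist}. Since $\cN$ has bounded gaps, for each small $r$ we can choose $n\in\cN$ with $\tau=\ell T+O(\eps)$. Along a sequence $r\to0$ we can even achieve $\tau=\ell T$. Now
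\[
\ph(\tau)-2\pi\ell=\ell T\,\pa_p\nu_\la(0,0)\,q+O(\eps+q^2),
\]
so Lemma~\ref{lem:close} applies with $q_2=-q_1=M\eps$ for a large constant $M$. For all $t\in\R$ the resulting solution satisfies
\[
\ph=2\pi\ell t/\tau+O(r^5),\qquad\theta=\vartheta+\om t/\eps+O(r^5),\qquad|p|+|I-1|+|x|=O(\eps).
\]
Along it $\tilde G$ is a constant of size $O(\eps)$. Replacing $t$ by $\gamma_2t$, where $\gamma_2=(1+\la\tilde G)^{-1}$, gives a solution of $X_{\tilde G}$. A time shift of size $O(\eps)$ removes $\vartheta$. Applying $\Psi_r=\mathrm{id}+O(\eps)$ and \eqref{eq:coord}, we obtain the assertion with $\gamma_1=\gamma_2\ell T/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r_n$, so that $\om T/\eps=2\pi n$. By Assumption~\ref{ass} there are $q_1<q_2$, arbitrarily close to $0$, at which $\nu-2\pi/T$ has opposite signs. We claim that for all large $n\in\cN$ there is a $T$-periodic solution of $X_G$ with
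\begin{equation}\label{eq:claim}
\begin{gathered}
\ph(T)-\ph(0)=2\pi,\qquad\theta(T)-\theta(0)=2\pi n,\\
\operatorname{dist}(p,[q_1,q_2])+|I-1|+|x|=O(r).
\end{gathered}
\end{equation}

{\sc Case} 1: $Z$ is nonresonant and $g\in C^\infty$. Take $\la=0$, $\ell=1$ and $\tau=T$. Then $I_*=1+O(\eps)$ and $\ph(\tau)=T\nu(q)+O(\eps)$. The claim follows from Lemmas~\ref{lem:close} and~\ref{lem:nf}.

{\sc Case} 2: $Z$ is hyperbolic and $g\in C^2$. Here $\cN=\N$. The normal form is not available, and we use a truncation in the manner of Conley and Zehnder \cite{CZ}.

Choose $\hat h\in C^1(\R)$, equal to $h_1$ near $[q_1,q_2]$, such that $\hat h'(p)-2\pi/T$ is bounded away from $0$ outside $[q_1,q_2]$ and equals $s_1p$ for large $|p|$, where $s_1\in\{\pm1\}$. Choose $\hat G_0\in C^1(\R)$, equal to $m\om\log I$ near $1$, such that $\hat G_0'(I)-m\om$ vanishes only at $1$ and equals $s_2I$ for large $|I|$, where $s_2\in\{\pm1\}$. Write $k(x/\sqrt I)=k_2(x)+k_3(I,x)$, with $k_2$ the quadratic part of $k$. Let $\chi(I,x)$ be a cutoff function which equals $1$ near $(1,0)$, is supported in $|I-1|+|x|\le\de$, and has gradient $O(1/\de)$. Let $\tilde\chi(p)$ be a cutoff function which equals $1$ near $[q_1,q_2]$. Put
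\[
\hat G=\hat h(p)+\hat G_0(I)+k_2(x)+\chi\,(k_3+\tilde\chi R).
\]
Note that $\nabla_x(\chi k_3)=O(\de|x|)$ and $\pa_I(\chi k_3)=O(|x|^2)$, uniformly in $\de$.

We use the following result of Szulkin \cite{S}. Let $\Lambda$ be a bounded, invertible, self-adjoint operator on a separable Hilbert space $X$. Let $\psi\in C^1(X\times\mathbb T^2)$ have a gradient with relatively compact range. Then $\frac12\langle\Lambda u,u\rangle+\psi$ has a critical point on $X\times\mathbb T^2$.

Substitute $\ph=2\pi t/T+\ph_1$ and $\theta=\om t/\eps+\theta_1$. On $T$-periodic loops of class $H^{1/2}$, the action of $\hat G$ becomes the quadratic form
\[
\int_0^T\Big(p\dot\ph_1-\tfrac{s_1}2p^2+\eps mI\dot\theta_1-\tfrac{s_2}2I^2+\tfrac\eps2\im(\dot x,x)-k_2(x)\Big)dt
\]
plus the integral of a bounded $C^1$ function which has bounded gradient and is $2\pi$-periodic in $\ph_1,\theta_1$. Fourier expansion shows that the quadratic form is given by a Fredholm operator. Since $A$ is hyperbolic, its kernel consists of the constant loops in $(\ph_1,\theta_1)$. The embedding $H^{1/2}\subset L^2$ is compact, so Szulkin's theorem applies. It gives a $T$-periodic solution of $X_{\hat G}$ with the winding numbers in \eqref{eq:claim}.

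This solution satisfies $\eps\dot x=Ax+O(\de|x|)+O(\eps)$. If $\de$ is fixed and small, hyperbolicity gives $x=O(\eps)$. At some time $\dot\ph=2\pi/T$. At that time $\hat h'(p)=2\pi/T+O(r)$, so $p\in[q_1,q_2]$. Since $\dot p=O(r)$, the function $p$ is constant up to $O(r)$. Likewise $\dot\theta=\om/\eps$ at some time, and at that time $I=1+O(\eps)$. Conservation of $\hat G$ now gives $\hat G_0(I(t))=O(r)$ for all $t$. As $\hat G_0'(1)\ne0$, continuity yields $I=1+O(r)$. For large $n$ the solution therefore lies in the region where nothing was modified. This proves the claim.

We now let $q_1,q_2\to0$ sufficiently slowly as $n\to\infty$, and we shift time so that $\ph(0)=0$. Then $(p,I,x)\to(0,1,0)$ uniformly. By \eqref{eq:ham}, $\dot\ph\to2\pi/T$ and $\eps\dot\theta\to\om$ uniformly. This proves a), b) and c). The period $T$ is minimal because $\ph$ winds exactly once. Finally, $w=O(r)$, $\dot w=O(1/r)$ and $\dot C=O(1)$, so
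\[
\sum_j\ka_j\langle\dot z_j,Jz_j\rangle=-\ka\im(\dot C\bar C)-\im(\dot w,w)=O(1).
\]
Together with $-H_\Om=\frac L\pi\log r+O(1)$ this gives d).
\end{proof}

\section{Proof of Proposition \ref{prop:bvp}}\label{sec:bvp}

Let $K_0$ be obtained from $K$ by setting $\tilde R=0$. By \eqref{eq:Istar}, the curve \eqref{eq:ref} solves $X_{K_0}$, and it satisfies \eqref{eq:bc}. Since $K_0-E_\la=O(|x|^2)$, the linearization along this curve splits into a system for $(\ph,p,\theta,I)$ and a system for $x$. With a continuous forcing term $f$, the latter reads
\begin{equation}\label{eq:lin}
\dot x=\Big(\frac A\eps+B\big(\nu_\la t,\vartheta+\om t/\eps,q,r\big)\Big)x+f,\qquad x(\tau)=\Sigma^nx(0).
\end{equation}
Indeed, \eqref{eq:Istar} gives $(1+\la E)/I_*=1+\eps\beta(q,r)$ with a smooth function $\beta$, and
\begin{equation}\label{eq:B}
B(\ph,\theta,q,r)=\beta A+(1+\la E)\,D_x(i\nabla_xQ)\big|_{p=q,\,I=I_*,\,x=0}.
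\end{equation}
The matrix $B$ is smooth, $2\pi$-periodic in $\ph$ and $\theta$, and \emph{equivariant}, meaning that $B|_{\theta+\alpha}=\Sigma B|_\theta\Sigma^{-1}$. The first part of the next lemma uses no other property of $B$. All norms are supremum norms.

\begin{lem}\label{lem:lin}
There are $\ell\ge1$, an infinite set $\cN\subset\N$ with bounded gaps, and $\de,M>0$ such that, under \eqref{eq:range} and for $|q|\le\de$, problem \eqref{eq:lin} has a unique solution, and $\|x\|\le M\|f\|$. If $Z$ is nonresonant, one can take $\ell=1$.
\end{lem}

\begin{proof}
Split $Y=Y_c\oplus Y_h$ into the spectral subspaces of $A$ for $i\R$ and for its complement. Let $\Pi_c$ be the projection onto $Y_c$. By semisimplicity, $e^{sA}$ is bounded on $Y_c$ for $s\in\R$. In this proof $P$ denotes the restriction to $Y_c$.

{\sc Step} 1: The averaged equation. On $Y_c$ put
\[
b(t,\theta)=e^{-\theta A/\om}\,\Pi_cB(2\pi t/T,\theta,0,0)\,e^{\theta A/\om}.
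\]
Its entries are absolutely convergent sums of terms $c(t)e^{is\theta}$ with real $s$. So $b$ has a mean $\bar b(t)$ over $\theta\in\R$, and by the Riemann--Lebesgue lemma
\begin{equation}\label{eq:avg}
\int_0^tb(s,\vartheta+\om s/\eps)\,ds\to\int_0^t\bar b(s)\,ds\qquad\text{as }\eps\to0,
\end{equation}
uniformly in $\vartheta$ and for bounded $t$. Equivariance gives $b(t,\theta+\alpha)=P^{-1}b(t,\theta)P$. Hence the $T$-periodic matrix $\bar b$ commutes with $P$, and so does the time-$T$ map $U$ of $\dot y=\bar b(t)y$.

{\sc Step} 2: There are $\ell,n_0\ge1$ such that $1-P^{n_0}U^\ell$ is invertible. Triangularize $P$ and $U$ simultaneously over $\CC$, with diagonal entries $\pi_j$ and $u_j$. Then $|\pi_j|=1$ and $\pi_j\ne1$. Choose $\ell$ such that $u_j^\ell$ is close to $1$ for all $j$ with $|u_j|=1$. Then $\pi_ju_j^\ell\ne1$ for all $j$, and we can take $n_0=1$.

Now let $Z$ be nonresonant. At $r=0$ the last term of \eqref{eq:B} is a second harmonic. It does not contribute to $\bar b$, because no two eigenvalues of $A|_{Y_c}$ differ by $2i\om$. So $\bar b=\beta(0,0)A$, and the eigenvalues of $P^nU$ are $\exp(2\pi is_j(n+\beta'))$. Here $\beta'=\beta(0,0)\om T/2\pi$, the numbers $i\om s_j$ are the eigenvalues of $A|_{Y_c}$, and $s_j\notin\Z$. We need an $n$ with $s_j(n+\beta')\notin\Z$ for all $j$. An irrational $s_j$ excludes at most one $n$. A rational $s_j$ excludes none if $\beta'$ is irrational. If $\beta'=u/v$ in lowest terms, with $v>0$, a rational $s_j$ excludes $n$ only if its denominator, which is at least $2$, divides $vn+u$. By Dirichlet's theorem we can choose $n_0$ such that $vn_0+u$ is a large prime. Thus $\ell=1$ is possible.

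{\sc Step} 3: The estimate. Choose $\de_0>0$ such that $1-P'U^\ell$ is invertible whenever $|P'-P^{n_0}|\le\de_0$, and set
\[
\cN=\{n\in\N:|P^n-P^{n_0}|<\de_0\}.
\]
The closure of the powers of $P$ is a compact group, on which multiplication by $P$ is minimal. So $\cN$ is infinite and has bounded gaps.

If the estimate failed for all $\de$ and $M$, there would be a sequence of solutions of \eqref{eq:lin} with $n\in\cN$, $r,q\to0$, $\tau\to\ell T$, $\|x\|=1$ and $\|f\|\to0$. Extend the $Y_h$-component to $\R$ by $x_h(t+\tau)=\Sigma^nx_h(t)$. It is a bounded solution of $\eps\dot x_h=Ax_h+O(\eps)$, so $x_h=O(\eps)$. With $\theta(t)=\vartheta+\om t/\eps$, the function $y=e^{-\theta(t)A/\om}\Pi_cx$ satisfies
\[
\dot y=b(t,\theta(t))y+o(1),\qquad y(0)=P^ny(\tau).
\]
These functions are uniformly Lipschitz, and their norms are bounded above and away from $0$. Along a subsequence, $P^n\to P'$ and $y$ converges uniformly. By \eqref{eq:avg} the limit is a nonzero solution of $\dot y=\bar by$ with $y(0)=P'U^\ell y(0)$. This contradicts the choice of $\de_0$.

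The estimate implies uniqueness, and hence existence, for the linear boundary value problem \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bvp}]
The remaining linearized equations, for the deviations $\ph_1,p_1,\theta_1,I_1$ from \eqref{eq:ref}, are
\begin{align*}
\dot p_1&=f_1,&\dot\ph_1&=\pa_p^2E_\la\,p_1+\pa_p\pa_IE_\la\,I_1+f_3,\\
\dot I_1&=f_2,&\dot\theta_1&=(\eps m)^{-1}\big(\pa_p\pa_IE_\la\,p_1+\pa_I^2E_\la\,I_1\big)+f_4,
\end{align*}
with constant coefficients and with $p_1(\tau)=\ph_1(0)=\theta_1(0)=\theta_1(\tau)=0$. Since $\pa_I^2E_\la$ is bounded away from $0$, the condition on $\theta_1(\tau)$ determines $I_1(0)$. We obtain $p_1,I_1,\ph_1=O(\|f\|)$ and $\theta_1=O(\|f\|/\eps)$. Together with Lemma~\ref{lem:lin}, this shows that the solution operator $\Gamma$ of the full linearized problem has norm $O(r^{-2})$.

The deviation $\xi$ of the required solution from \eqref{eq:ref} has to satisfy $\xi=\Gamma W(\xi)$. Here $W$ is the sum of $X_K-X_{K_0}$ and the second order Taylor remainder of $X_{K_0}$. By \eqref{eq:ham}, $X_K-X_{K_0}=O(r^8)$ in $C^1$ and $X_{K_0}=O(r^{-2})$ in $C^2$. So $\Gamma W(0)=O(r^6)$, and on the ball $\|\xi\|\le r^5$ the map $\Gamma W$ has Lipschitz constant $O(r^{-2}\cdot r^{-2}\cdot r^5)=O(r)$. After decreasing $\de$, it is a contraction of this ball. The fixed point is smooth in $(\vartheta,q)$ by the implicit function theorem, and $2\pi$-periodic in $\vartheta$ by uniqueness.
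\end{proof}

\begin{rem}\label{rem:weak}
Semisimplicity was used only in Lemma~\ref{lem:lin}. In the last proof, the weaker estimate $\|x\|\le M\|f\|/\eps$ would have been enough.
\end{rem}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The configuration $a$ belongs to the continuum of rhombi discovered by Roberts \cite{R1}. We show that the boundary forces the cluster to drift along this continuum.

{\sc Step} 1: The planar problem. For all $s_1,s_2>0$ the configuration $(s_1,-s_1,is_2,-is_2,0)$ satisfies \eqref{eq:re} with $\pi\om=4/(s_1^2+s_2^2)$. Indeed, at each vertex the contributions of the center and of the opposite vertex cancel. We have the orthogonal decomposition $Y=\CC b\oplus Y'$, where
\[
b=(1,-1,-i\sqrt2,i\sqrt2,0),\qquad Y'=\{v:v_1=v_2,\ v_3=v_4,\ (v,\mathbf 1)=0\},
\]
and $(b,b)=12$. Write $x=(\xi+iy)b+u$ with $\xi,y\in\R$ and $u\in Y'$, and put $\eta=(y,u)$. Points with $\eta=0$ represent rhombi. These are relative equilibria, hence critical points of $G_*$ on the level sets of $(w,w)$. Thus $\nabla_xG_0=0$ whenever $\eta=0$, and it follows that
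\begin{equation}\label{eq:flat}
\pa_\xi G_0=O(|\eta|^2),\qquad\pa_IG_0=m\om/I+O(|\eta|).
\end{equation}
It also follows that $Ab=0$. Hence $Sb=-\om b$ and $A(ib)=2\om b$.

The space $Y'$ is invariant under $S$. In the coordinates $(v_1-v_5,v_3-v_5)$, the map $\pi S$ is complex conjugation followed by the matrix
\[
\frac1{18}\begin{pmatrix}35&-80\\28&-46\end{pmatrix},
\]
which has trace $-11/18$ and determinant $35/18$. Its eigenvalues are neither real nor purely imaginary. By \eqref{eq:A}, $A^2$ has no real eigenvalue on $Y'$, so $A|_{Y'}$ is hyperbolic. Hence there is a quadratic form $V$ on $Y'$ with $DV(u)Au\ge|u|^2$.

{\sc Step} 2: The perturbation. In the disc $F=\frac1{2\pi}\sum_{k\ge1}\frac1k\big|\sum_j\ka_jz_j^k\big|^2$. Expand
\[
R=\eps R^{(2)}+r^3R^{(3)}+\eps^2R^{(4)}+O(r^5)\quad\text{in }C^1,
\]
with coefficients that are smooth functions of $(C,\theta,I,x)$. The function $R^{(2)}$ has mean zero in $\theta$ by Lemma~\ref{lem:exp}, and so does $R^{(3)}$ because it is odd in $w$. At $C=0$ both vanish, and $\eps^2R^{(4)}=\frac1{4\pi}|\sum\ka_jw_j^2|^2$. Since $\sum\ka_ja_j^2=4$ and $\sum\ka_ja_jb_j=8\sqrt2$, we find
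\begin{equation}\label{eq:c0}
\pa_\xi R^{(4)}=32\sqrt2/\pi=:12c_0>0\qquad\text{at }C=0,\ I=1,\ x=0 .
\end{equation}

Suppose that a sequence as in the theorem exists for some $\varrho\le1/4$. We omit the index $n$, which is taken large depending on $\varrho$. All implied constants, as well as $c_1$ and $M$ below, are independent of $\varrho$. In the coordinates \eqref{eq:coord} we have $x\to0$, $I\to1$ and $|C|\le2\varrho$, uniformly on $[0,1]$. Let a prime denote $\eps\,d/dt$. The equations of motion give
\begin{equation}\label{eq:motion}
\begin{gathered}
C'=O(\varrho\eps),\qquad I'=O(\eps),\qquad\theta'=\om/I+O(|\eta|+\eps),\\
\xi'=2\om y+o(|\eta|)+O(\varrho\eps),\qquad u'=Au+o(|\eta|)+O(\varrho\eps).
\end{gathered}
\end{equation}
Moreover $12y'=\pa_\xi G$. Let $12f(C,\theta,I,\xi)$ be the value of $\pa_\xi(\eps R^{(2)}+r^3R^{(3)})$ at $\eta=0$. By \eqref{eq:flat} and \eqref{eq:c0},
\[
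y'=f+c_0\eps^2+O(|\eta|^2+\varrho\eps|\eta|+\varrho\eps^2).
\]
Let $\chi$ be the solution with mean zero of $\om\pa_\theta\chi=If$. Then $\chi$ and its derivatives in $\theta,I,\xi$ are $O(\varrho\eps)$, and its derivatives in $C$ are $O(\eps)$. So \eqref{eq:motion} gives $\chi'=f+O(\varrho\eps|\eta|+\varrho\eps^2)$. The function $\tilde y=y-\chi=y+O(\varrho\eps)$ therefore satisfies
\begin{equation}\label{eq:drift}
\tilde y'=c_0\eps^2+O(|\eta|^2+\varrho\eps^2).
\end{equation}

{\sc Step} 3: The contradiction. Put $\Xi=\xi\tilde y+V(u)$. From \eqref{eq:motion}, \eqref{eq:drift} and $x\to0$ we obtain, with some $c_1>0$,
\[
\Xi'\ge c_1|\eta|^2-M\varrho\eps^2,\qquad|\Xi|=o(|\eta|+\eps).
\]
Let $\psi(t)=\sin\pi t$ and $D=\big(\int_0^1\psi^2|\eta/\eps|^2dt\big)^{1/2}$. Multiplying the inequality by $\psi^2/\eps^2$ and integrating by parts gives
\[
c_1D^2\le M\varrho+\frac2\eps\int_0^1|\psi\dot\psi\,\Xi|\,dt\le M\varrho+o(1)(D+1).
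\]
Thus $D^2=O(\varrho)$ for large $n$. The same operation applied to \eqref{eq:drift} yields
\[
\frac{c_0}2\le\frac2\eps\int_0^1|\psi\dot\psi\,\tilde y|\,dt+O(D^2+\varrho)=O(D+D^2+\varrho)=O(\sqrt\varrho).
\]
This is impossible for small $\varrho$.\qed

\section{Proof of the remaining results}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $g(x,y)=\frac12\big(h(x)+h(y)\big)\big(1+\mu|x-y|^2\big)$ with $\mu\in\R$. Using $\sum\ka_jw_j=0$ and $\sum_{j,k}\ka_j\ka_k|w_j-w_k|^2=2\ka(w,w)$, we get
\[
\dot C=i\big(\ka+2\mu(w,w)\big)\nabla h(C)+O(|w|^2+|\mu||w|^3),
\]
with constants independent of $\mu$. For solutions with properties a) and b) this gives
\[
\dot\ph=\nu(p)\big(1+4\mu m\eps/\ka\big)+O(\eps)+|\mu|\,o(\eps).
\]
By hypothesis, either $\nu\ge2\pi/T$ near $0$ or $\nu\le2\pi/T$ near $0$. Fix $\mu$ such that $\mu m/\ka$ is large and positive in the first case, and large and negative in the second. Then $\dot\ph-2\pi/T$ has no zero for large $n$. However, a) and $T$-periodicity force $\ph(T)-\ph(0)=2\pi$.
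\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ex}]
a) The space $\CC\mathbf 1\oplus\CC a$ contributes exactly three independent periodic solutions. So $Z$ is nondegenerate if and only if $1$ is not an eigenvalue of $e^{2\pi A/\om}$. In particular, nonresonance implies nondegeneracy. Conversely, $S$ is symmetric for the definite form $\re(\cdot,\cdot)$. By \eqref{eq:A}, $A^2$ is diagonalizable with real eigenvalues $\ge-\om^2$. Nondegeneracy excludes the eigenvalues $0$ and $-\om^2$. Hence $A$ is semisimple, and its imaginary eigenvalues have modulus less than $\om$.

b) Our convention $\om>0$ means that $\ka_j>0$. For existence, maximize $G_*$ over the real configurations with the given ordering, $(a,\mathbf 1)=0$ and $(a,a)=1$. A maximum exists because $G_*\to-\infty$ at collisions.

Now let $a_1<\dots<a_N$ solve \eqref{eq:re}, and put $c_{jk}=\ka_k/(\pi(a_j-a_k)^2)$. On $\R^N/\R\mathbf 1$ use the coordinates $v_{j+1}-v_j$. The $(j,l)$ entry of $-S$ is
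\[
\sum_{k>l}(c_{j+1,k}-c_{jk})\quad\text{if }l>j,\qquad\sum_{k\le l}(c_{jk}-c_{j+1,k})\quad\text{if }l<j.
\]
These entries are positive, and the eigenvector $a$ has positive coordinates. By the Perron--Frobenius theorem, $\om$ is a simple eigenvalue of $S$ on this space, and the other eigenvalues, which are real, are larger. So $A^2=S^2-\om^2$ has only positive eigenvalues on $Y$.

c) For side length $1$ we have $\om=\ka/\pi$. The complex linear map $\pi^2S^2$ on $\CC^3$ has trace
\[
\sum_j\Big|\sum_{k\ne j}\frac{\ka_k}{(a_j-a_k)^2}\Big|^2+2L=2\ka^2-3L .
\]
Its eigenvalues on $\mathbf 1$ and $a$ are $0$ and $\ka^2$. Hence $A^2=-3L/\pi^2$ on the complex line $Y$. It remains to note that $3L<\ka^2$ unless all strengths are equal.

d) Let $\ka_j=1$ and $a_j=\zeta^j$ with $\zeta=e^{2\pi i/N}$, so that $\om=(N-1)/2\pi$. Take $(\sigma v)_j=v_{j+1}$ and $\alpha=2\pi/N$. The vectors $f_l=(\zeta^{j(l+1)})_j$, $1\le l\le N-2$, form a complex basis of $Y$, and $\Sigma f_l=\zeta^lf_l$. The classical identity
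\[
\sum_{k=1}^{N-1}\frac{1-\zeta^{k(l+1)}}{(1-\zeta^k)^2}=\frac{N-1-l(N-l)}2
\]
gives $Sf_l=\mu_lf_{N-l}$ with $\mu_l=\om\big(1-\frac{l(N-l)}{N-1}\big)$. On $\CC f_1$ we have $A=-i\om$ and $P=\zeta^{-2}\ne1$. For $2\le l\le N-2$ we have $\mu_l<0$. Moreover $\mu_l=-\om$ only if $(l-2)(N-l-2)=2$, that is, only if $N=7$ and $l\in\{3,4\}$. In all other cases $A^2=\mu_l^2-\om^2$ is a nonzero number greater than $-\om^2$ on $\CC f_l+\CC f_{N-l}$. On this space $A$ is therefore semisimple, and $1$ is not an eigenvalue of $P^N=e^{2\pi A/\om}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
A relative equilibrium of three vortices is collinear or equilateral; see \cite{Newton}. By Lemma~\ref{lem:ex}, only the heptagon remains. By Remark~\ref{rem:weak} it suffices to prove Lemma~\ref{lem:lin} for it, with $M/\eps$ in place of $M$.

Let $Y_0=\CC f_3+\CC f_4$ and $Y_1=\CC f_1+\CC f_2+\CC f_5$, with projections $\Pi_0,\Pi_1$. Then $Y_0=Y^+\oplus Y^-$, where $Y^\pm$ are the real eigenspaces of $S$ for $\pm\om$. They are $\Sigma$-invariant, and $AY^+=Y^-$, $AY^-=0$. The eigenvalues of $P$ on $Y_0$ are $\zeta^{\pm3}$. By the proof of Lemma~\ref{lem:ex}~d), they do not occur on $Y_1$.

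The mean over $\theta$ of the last term in \eqref{eq:B} vanishes at $r=0$, and it is even in $r$ by \eqref{eq:sym}. So $\langle B\rangle=\beta A+O(\eps)$. The equation
\[
\om\pa_\theta D-[A,D]=\Pi_0B\Pi_1+\Pi_0\big(B-\langle B\rangle\big)\Pi_0
\]
has a smooth, periodic, equivariant solution $D(\ph,\theta,q,r):Y\to Y_0$. For the block $Y_1\to Y_0$ this holds because an equivariant solution of the homogeneous equation intertwines $P|_{Y_1}$ and $P|_{Y_0}$, and hence vanishes. For the block $Y_0\to Y_0$ it holds because $[A,\cdot\,]$ is nilpotent and the right-hand side has mean zero.

The substitution $x=(1+\eps D)\tilde x$ in \eqref{eq:lin} replaces $B$ by
\[
\tilde B=B+[A,D]-\om\pa_\theta D+O(\eps),\qquad\text{so that}\qquad\Pi_0\tilde B=\beta A\Pi_0+O(\eps).
\]
In particular the $Y^+$-component of $(A/\eps+\tilde B)\tilde x$ is $O(\eps|\tilde x|)$. Now divide the $Y^+$-component of $\tilde x$ by $\eps$. The result is again a problem of the form \eqref{eq:lin}. It has $A\Pi_1$ in place of $A$, a smooth equivariant matrix in place of $B$, and a forcing term of size $O(\|f\|/\eps)$. The operator $A\Pi_1$ is semisimple and commutes with $\Sigma$, and the corresponding operator $P$ has the same eigenvalues as before. The proof of the first part of Lemma~\ref{lem:lin} therefore applies, and it gives the required estimate.
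\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The non-constant periodic trajectories of \eqref{eq:one} fill an open set. Each of its countably many components is an annulus of nested trajectories $\cC_d$, $d_-<d<d_+$. Since $h$ is real analytic, so is $T(d)$. Assumption~\ref{ass} holds wherever $T'(d)\ne0$, so it suffices to show that $T(d)$ is not constant.

Suppose that $T(d)\equiv T$. The annulus has area $|\ka|T(d_+-d_-)$. So $d_\pm$ are finite, and the annulus is relatively compact in $\Om$. Along a sequence of trajectories tending to its outer end, the corresponding solutions converge uniformly to a $T$-periodic solution on the level $d_-$ or $d_+$. The limit is not constant, because these trajectories all enclose a fixed disc. Hence it belongs to the annulus, a contradiction.
\end{proof}

\end{document}
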